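\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Capa}{Cap}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Solvability of the fractional KPZ equation with Hardy potential]
{A solvability criterion for the fractional KPZ equation with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the solvability of
$$
\Ds u=\lambda\frac{u}{|x|^{2s}}+|\nabla u|^p+\mu f\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega .
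$$
Here $\Omega$ is a bounded $C^{1,1}$ domain containing the origin, $\frac12<s<1$, $p>1$, $f$ is any nonnegative Radon measure, and $\lambda>0$ is at most the Hardy constant. Abdellaoui, Peral, Primo and Soria found an exponent $p_+$ above which there is no solution, and below which there are solutions for certain small data. We prove the following.
\begin{itemize}
\item A solution exists for some $\mu>0$ if and only if $p<p_+$ and an explicit norm $\|f\|_*$ is finite. This norm combines a weighted capacity with a condition at the origin.
\item The admissible values of $\mu$ form an interval $(0,\mu^*]$, and $\mu^*$ is comparable to $1/\|f\|_*$.
\item For $\mu<\mu^*$ the minimal solution is pointwise comparable to the solution of the linear problem, and it belongs to $W^{1,p}_0(\Omega)$ if $f$ is finite.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

We consider the Dirichlet problem
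\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
\Ds u&=&\lambda\dfrac{u}{|x|^{2s}}+|\nabla u|^p+\mu f&\text{in }\Omega,\\
u&>&0&\text{in }\Omega,\\
u&=&0&\text{in }\R^N\setminus\Omega,
\end{array}\right.
\end{equation}
a stationary Kardar--Parisi--Zhang equation with fractional diffusion. Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded $C^{1,1}$ domain with $0\in\Omega$, $\frac12<s<1$, $p>1$, $\mu>0$, and $f\ne0$ is a nonnegative Radon measure on $\Omega$. The operator
$$
\Ds u(x)=a_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy
$$
is normalized to have symbol $|\xi|^{2s}$. We assume
$$
0<\lambda\le\Lambda_{N,s}=2^{2s}\frac{\Gamma^2(\frac{N+2s}4)}{\Gamma^2(\frac{N-2s}4)},
$$
where $\Lambda_{N,s}$ is the best constant in the fractional Hardy inequality.

For $0<\beta<N-2s$ one has $\Ds|x|^{-\beta}=\Psi(\beta)|x|^{-\beta-2s}$ in $\R^N$. The function $\Psi$ is continuous and symmetric about $\frac{N-2s}2$, and it increases strictly from $0$ to $\Lambda_{N,s}$ on $(0,\frac{N-2s}2]$; see \cite{FLS}. Let $\gamma\le\bar\gamma=N-2s-\gamma$ be the roots of $\Psi=\lambda$, and put
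$$
p_+=\frac{\gamma+2s}{\gamma+1},\qquad p_-=\frac{\bar\gamma+2s}{\bar\gamma+1},\qquad p_*=\frac N{N-2s+1}.
$$
Then $1<p_*<p_-\le p_+<2s$, and $p_-=p_+$ only when $\lambda=\Lambda_{N,s}$.

Problem \eqref{P} was studied for $\lambda<\Lambda_{N,s}$ by Abdellaoui, Peral, Primo and Soria \cite{APPS}. Their main theorem states that there is no solution for $p>p_+$, and that for $p<p_+$ there is one for suitable $f$ and small $\mu$. They treat $f\le C|x|^{-2s}$ and, when $p<p_*$, functions with $\int f|x|^{-\gamma-\e}<\infty$ for some $\e>0$. They also state non existence for large $\mu$. The local case $s=1$, including the critical exponent, is due to Abdellaoui and Peral \cite{AP}. The linear fractional problem is studied in \cite{AMPP,CW,CGN}.

For $\lambda=0$ and $s=1$, Hansson, Maz'ya and Verbitsky \cite{HMV} characterized the admissible measures by capacities, in $\R^N$ and, for $p>2$, in bounded domains. For $\lambda=0$ and $s<1$, existence and non existence results are given in \cite{CV,APN,AOP}. In $\R^N$, de Borb\'on and Ochoa \cite{BO} proved that domination by a Riesz capacity is sufficient. They showed that absolute continuity with respect to this capacity is necessary, and left the full converse open.

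Our purpose is to give a necessary and sufficient condition for \eqref{P}. Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $r_0=\delta(0)/4$, $B_r=B_r(0)$, $p'=\frac p{p-1}$, and $I\omega(x)=\int|x-y|^{2s-1-N}d\omega(y)$. For $E\subset\Omega$ define
$$
\Capa(E)=\inf\Big\{\int_\Omega g^{p'}\delta^s\,dx:\ g\ge0,\ g=0\text{ outside }\Omega,\ Ig\ge1\text{ on }E\Big\}.
$$
Put $\ell\equiv1$ if $p\ne p_-$, and $\ell(r)=(1+\log^+\frac{r_0}r)^{1/(p-1)}$ if $p=p_-$. We measure the datum by
\begin{equation}\label{norm}
\|f\|_*=\sup_{E\subset\Omega\ \mathrm{Borel}}\frac{\int_E\delta^s\,df}{\Capa(E)}+\sup_{0<r\le r_0}\ell(r)\int_{B_r}\frac{df}{|x|^\gamma}\ \in(0,\infty],
\end{equation}
with $0/0=0$. Solutions are understood in the very weak sense of Definition \ref{def}, and $G_\lambda$ is the Green operator of $\Ds-\lambda|x|^{-2s}$ in $\Omega$.

\begin{Theorem}\label{main}
Let $\frac12<s<1$, $0<\lambda\le\Lambda_{N,s}$ and $p>1$.
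\begin{enumerate}
\item If $p\ge p_+$, problem \eqref{P} has no solution, whatever $f$ and $\mu$ are.
\item If $p<p_+$, there is $\mu^*\in[0,\infty)$ such that \eqref{P} has a solution if and only if $0<\mu\le\mu^*$. For these $\mu$ it has a minimal solution $u_\mu$. Moreover
$$
\frac1{C\|f\|_*}\le\mu^*\le\frac C{\|f\|_*},\qquad C=C(N,s,\lambda,p,\Omega).
$$
In particular, $\mu^*>0$ if and only if $\|f\|_*<\infty$.
\item If $p<p_+$ and $0<\mu<\mu^*$, then
$$
\mu\,G_\lambda f\le u_\mu\le C'\mu\,G_\lambda f,\qquad C'=C'(N,s,\lambda,p,\Omega,\mu/\mu^*).
$$
If in addition $f(\Omega)<\infty$, then $u_\mu\in W^{1,p}_0(\Omega)$.
\end{enumerate}
\end{Theorem}

In \cite{APPS} one has $f\in L^1(\Omega)$, and solutions are required to lie in $W^{1,p}_0(\Omega)$. By (3), the criterion and the threshold $\mu^*$ are the same in that class. At $\mu=\mu^*$ we obtain a very weak solution, and we do not claim that it lies in $W^{1,p}_0(\Omega)$.

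The criterion is easy to apply to concrete data.

\begin{Corollary}\label{cor}
Let $1<p<p_+$.
\begin{enumerate}
\item If $p<p_*$ and $f$ is finite, then $\mu^*>0$ if and only if $\int|x|^{-\gamma}df<\infty$.
\item If $f=|x|^{-\beta}$ with $0\le\beta<N$, then $\mu^*>0$ if and only if $\beta\le(2s-1)p'$ and $\beta<N-\gamma$.
\item If $p=p_-$ and $f=|x|^{\gamma-N}(1+\log^+\frac{r_0}{|x|})^{-\beta}$, then $\mu^*>0$ if and only if $\beta\ge p'$.
\end{enumerate}
\end{Corollary}

The main difficulty is that $|\nabla u|^p$ is not monotone in $u$. Our substitute for monotonicity is Proposition \ref{key}, which controls the gradient of every $s$-superharmonic function lying below a supersolution. It yields the necessity of the capacity condition up to the boundary, the fact that the least supersolution is a solution, and the pointwise estimate in (3).

We use several known ideas. The passage from a capacity condition to an iterated potential inequality goes back to \cite{MV,KV}. The last step of Proposition \ref{key} is an estimate of Brezis and Cabr\'e \cite{BC}, obtained from the domination principle as by Grigor'yan and Verbitsky \cite{GV}. Improving a supersolution below the extremal parameter by a concave truncation is an idea of \cite{BCMR}.

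Section \ref{s2} contains the notion of solution and the linear estimates. In Section \ref{s3} we prove non existence for $p\ge p_+$ and for $\mu\|f\|_*$ large. In Section \ref{s4} we construct the solutions and finish the proofs.

\section{Preliminary results}\label{s2}

The letters $C,c$ and the symbol $\simeq$ refer to positive constants depending only on $N,s,\lambda,p,\Omega$. We write
$$
V=|x|^{-2s},\qquad\alpha=2s-1,\qquad\theta=\frac{2s-p}{p-1},\qquad D=\operatorname{diam}\Omega .
$$
Thus $(\theta+1)p=\theta+2s=\alpha p'$. The exponent $\theta$ is decreasing in $p$. It equals $\gamma$ at $p_+$ and $\bar\gamma$ at $p_-$. The mean of $u$ over $B$ is $\av u_B$. We call $B_r(x)\subset\Omega$ an \emph{inner ball} if $2r\le\delta(x)$. Sums over radii run over a dyadic sequence, and inequalities between functions hold almost everywhere.

\subsection{Superharmonic functions and solutions}
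Let $G$ be the Green function of $\Ds$ in $\Omega$. The kernel $K(x,y)=G(x,y)/\delta(y)^s$ extends continuously to $y\in\partial\Omega$, where it is the Martin kernel \cite{Ab}. By \cite{CS1,BKN},
\begin{equation}\label{K}
K(x,y)\simeq\frac{\delta(x)^s|x-y|^{2s-N}}{(\delta(x)+|x-y|)^{2s}},\qquad
|\nabla_xK|\le C\Big(\frac1{|x-y|}+\frac1{\delta(x)}\Big)K .
\end{equation}
In particular
\begin{equation}\label{K2}
K\le\frac C{|x-y|^{N-s}},\qquad\delta(x)^sK\le\frac C{|x-y|^{N-2s}},\qquad\delta(x)^s|\nabla_xK|\le\frac C{|x-y|^{N-\alpha}} .
\end{equation}
We use the same letter for a kernel and its integral operator. One has $G1\simeq\delta^s$ and $G[\delta^{-2s}]\simeq1$; see \cite{Ab}.

For $\kappa\in\{0,\lambda\}$ let $L_\kappa=\Ds-\kappa V$, and write $L=L_\lambda$. Let $\cP_\kappa$ be the cone of nonnegative $u\in L^1(\R^N)$ that vanish outside $\Omega$ and satisfy $\kappa Vu\in L^1(\Omega)$ and $L_\kappa u\ge0$ in $\mathcal D'(\Omega)$.

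By the Riesz--Martin representation \cite{CS2}, $\cP_0$ consists of the functions $u=K\omega$, where $\omega$ is a finite nonnegative measure on $\overline\Omega$. Here $\omega|_\Omega=\delta^s\Ds u$ and $\omega(\overline\Omega)\simeq\|u\|_1$. For such a function put
$$
A(x,R)=\int(R+|x-y|)^{-N}d\omega(y).
$$
By \eqref{K},
\begin{equation}\label{A}
u(x)\ge c\,\delta(x)^sA(x,\delta(x)),\qquad\av u_B\simeq R^sA(x,R).
\end{equation}
The second estimate holds for inner balls $B\subset B_{CR}(x)$ whose radius and distance to $\partial\Omega$ are both comparable to $R$.

The Green operator of $L_\kappa$ is $G_\kappa=\sum_{i\ge0}(\kappa GV)^iG$. Its kernel is symmetric, lower semicontinuous, and increasing with the domain. If $g\ge0$ is a measure and $G_\kappa g\in L^1$, then $G_\kappa g\in\cP_\kappa$ and $L_\kappa G_\kappa g=g$. Iterating the inequality $u\ge G[\Ds u]$ gives
\begin{equation}\label{comp}
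u\ge G_\kappa[L_\kappa u]\qquad\text{for }u\in\cP_\kappa .
\end{equation}
This also applies to functions $W\ge0$ on $\R^N$ with $L_\kappa W\ge0$ in $\Omega$, because
\begin{equation}\label{restr}
L_\kappa(W\one_\Omega)=L_\kappa W+a_{N,s}\int_{\R^N\setminus\Omega}\frac{W(y)}{|x-y|^{N+2s}}\,dy\quad\text{in }\Omega .
\end{equation}

\begin{Definition}\label{def}
A \emph{solution} of \eqref{P} is a positive function $u\in L^1(\Omega)\cap W^{1,p}_{loc}(\Omega)$, extended by zero, such that $u=G[\lambda Vu+|\nabla u|^p+\mu f]$. A \emph{supersolution with datum} $g\ge0$ is a function $u\in\cP_\lambda\setminus\{0\}$ with $Lu\ge|\nabla u|^p+g$ as measures in $\Omega$.
\end{Definition}

The identity $u=Gg$ means that $\int u\psi=\int G\psi\,dg$ for all $\psi\in C^\infty_c(\Omega)$, which is the formulation used in \cite{APPS}. Every solution is a supersolution with datum $\mu f$.

\begin{Lemma}\label{basic}
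Let $\kappa\in\{0,\lambda\}$.
\begin{enumerate}
\item A sequence in $\cP_0$ that is bounded in $L^1$ has a subsequence converging in $L^1(\Omega)$ and in $W^{1,1}_{loc}(\Omega)$.
\item If $u\in\cP_0\setminus\{0\}$, $B$ is an inner ball of radius $r$, and $1\le q<2s$, then
$$
\av u_B\le C\inf_Bu,\qquad\av{|\nabla\log u|^q}_B\le C_q\,r^{-q}.
$$
\item Let $u_1,u_2\in\cP_\kappa$ satisfy $L_\kappa u_i\ge F+g_i$, where $F\ge0$ is a measure and $g_i\ge0$ are functions. Then
$$
L_\kappa\min(u_1,u_2)\ge F+g_1\one_{\{u_1\le u_2\}}+g_2\one_{\{u_1>u_2\}}.
$$
\item Let $v\in\cP_\kappa$, and let $m\ge0$ be a function with $G_\kappa m\in L^1$. If $G_\kappa m\le v$ on $\{m>0\}$, then $G_\kappa m\le v$ in $\Omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By \eqref{K2} and Vitali's theorem, $y\mapsto K(\cdot,y)$ is continuous from $\overline\Omega$ into $L^1(\Omega)\cap W^{1,1}(\Omega')$ for $\Omega'\Subset\Omega$. Take a weakly convergent subsequence of the representing measures.

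(2) By \eqref{K} there is a function $c_B$ such that
\begin{equation}\label{cB}
K(z,y)\simeq c_B(y)|z-y|^{2s-N}\qquad\text{for }z\in B,\ y\in\overline\Omega .
\end{equation}
So for $0\le q<2s$, the mean over $z\in B$ of $(r^{-q}+|z-y|^{-q})K(z,y)$ is at most $C_qr^{-q}\inf_BK(\cdot,y)$. The case $q=0$ gives the first estimate. As in \cite{APN,APPS}, H\"older's inequality gives
$$
|\nabla u(z)|^q\le Cu(z)^{q-1}\int(r^{-q}+|z-y|^{-q})K(z,y)\,d\omega(y).
$$
Divide by $u(z)^q$, use $u(z)\ge\inf_Bu$, and average over $B$.

(3) This is Kato's inequality. Let $\phi_n$ be smooth and concave, equal to $t$ for $t\le0$ and constant for $t\ge1/n$. For smooth $w$ we have $\Ds\phi_n(w)\ge\phi_n'(w)\Ds w$. Apply this to the mollifications of $u_1-u_2$ and pass to the limit. With $\phi_n'$ evaluated at $u_1-u_2$, we get
$$
\Ds\big(u_2+\phi_n(u_1-u_2)\big)\ge F+\phi_n'\,(g_1+\kappa Vu_1)+(1-\phi_n')(g_2+\kappa Vu_2).
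$$
Now let $n\to\infty$.

(4) By (3), $L_\kappa\min(G_\kappa m,v)\ge m$. Apply \eqref{comp}.
\end{proof}

By (1) and Fatou's lemma, the inequality $Lu\ge|\nabla u|^p+g$ is preserved under $L^1$ limits in $\cP_0$.

\subsection{The Green function of the Hardy operator}
Estimates of the following kind are known; see \cite{AMPP,CW}, and \cite{BGJP,BBGM} for $\R^N$. We prove the versions we need, which include $\lambda=\Lambda_{N,s}$. If $G^R$ is the Green function of $B_R$ and $0<\beta<N-2s$, then
\begin{equation}\label{power}
|x|^{-\beta}-R^{-\beta}\le\Psi(\beta)\,G^R[V|x|^{-\beta}]\le|x|^{-\beta}\quad\text{everywhere in }B_R.
\end{equation}
Indeed, the last two terms differ by the Poisson integral of the exterior values of $|x|^{-\beta}$.

\begin{Lemma}\label{lower}
If $u\in\cP_\lambda$ and $0<r\le r_0$, then
$$
u\ge c\|u\|_1\,\delta^s|x|^{-\gamma},\qquad\int_{B_r}|y|^{-\gamma}\,d(Lu)\le Cr^{\bar\gamma}\av u_{B_r}.
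$$
\end{Lemma}

\begin{proof}
We work first in the domain $B_2$ and put $T=\lambda GV$. Let $0<\beta<\gamma$ and $w=\Psi(\beta)G[V|x|^{-\beta}]$. By \eqref{power},
$$
w\le\frac{\Psi(\beta)}\lambda Tw+\lambda G[V],\qquad w\le C|x|^{-\gamma},\qquad T[|x|^{-\gamma}]\le|x|^{-\gamma}.
$$
Since $\Psi(\beta)<\lambda$, iteration gives $w\le\lambda G_\lambda[V]$. Letting $\beta\uparrow\gamma$, we find $|x|^{-\gamma}-1\le\lambda G_\lambda[V]$. Next, $G\one_{B_1}\ge c$ on $B_1$ and $G1\le CG\one_{B_1}$. Hence $G[V]\le C(1+T)G\one_{B_1}$, and so $G_\lambda[V]\le CG_\lambda\one_{B_1}$. It follows that $G_\lambda\one_{B_1}\ge c|x|^{-\gamma}$ everywhere in $B_1$.

By scaling, the Green operator of $L$ in $B_{2r}$ satisfies
$$
G^{2r}_\lambda\one_{B_r}\ge c\,r^{2s+\gamma}|x|^{-\gamma}\quad\text{everywhere in }B_r .
$$
The second claim follows, since $\int_{B_r}u\ge\int G_\lambda\one_{B_r}\,d(Lu)$ by \eqref{comp}. For the first, \eqref{A} gives $u\ge c\|u\|_1\delta^s$. By \eqref{restr} we then have $L(u\one_{B_{2r_0}})\ge c\|u\|_1$ in $B_{2r_0}$. Now \eqref{comp} in this ball gives $u\ge c\|u\|_1|x|^{-\gamma}$ in $B_{r_0}$.
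\end{proof}

Put $b=\bar\gamma$ if $\lambda<\Lambda_{N,s}$. If $\lambda=\Lambda_{N,s}$, fix $b\in(\gamma,N-2s)$, so close to $\gamma=\bar\gamma$ that $(b+1)p<N-\gamma$ in case $p<p_-$. This is possible because $p<p_-$ means $(\bar\gamma+1)p<N-\gamma$. In all cases $\gamma<b<N-2s$. Define
$$
k(x,y)=|x|^{-\gamma}|y|^{-\gamma}\max(|x|,|y|)^{\gamma-b}.
$$

\begin{Lemma}\label{upper}
We have $G_\lambda(x,y)\le CG(x,y)+C\delta(x)^s\delta(y)^sk(x,y)$.
\end{Lemma}

\begin{proof}
{\bf First step: a bound without boundary factors.} Fix $y$ with $\rho=|y|>0$, and let $e_\rho(x)=\rho^{2s}(\rho+|x|)^{-N-2s}$. We construct $\psi$ with
$$
0\le\psi\le C\rho^{-b}|x|^{-\gamma}\ \text{ in }\R^N,\qquad L\psi\ge e_\rho\ \text{ in }\Omega .
$$

Suppose $\lambda<\Lambda_{N,s}$. Let $h_a=a^2|x|^{-\gamma}+(1-a)^2|x|^{-\bar\gamma}$, so that $Lh_a=0$, and let
$$
\psi_1=\min_{0\le a\le1}h_a=(|x|^\gamma+|x|^{\bar\gamma})^{-1}.
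$$
At $x\ne0$, with the minimizing value of $a$,
$$
L\psi_1(x)=a_{N,s}\int\frac{(h_a-\psi_1)(z)}{|x-z|^{N+2s}}\,dz\ge c(1+|x|)^{-N-2s},
$$
because $\int_{B_2\setminus B_1}(h_a-\psi_1)$ is a positive continuous function of $a\in[0,1]$. The inequality holds across the origin as well, since cutting off a test function in $B_\e$ produces an error $O(\e^{N-2s-\gamma})$. Take $\psi=C\rho^{2s-N}\psi_1(x/\rho)$.

Suppose $\lambda=\Lambda_{N,s}$. Let $\e=b-\gamma\in(0,\gamma)$ and $\psi_1=(|x|^{-\gamma}-|x|^{\e-\gamma})^+$. In $B_{1/2}$,
$$
L\psi_1=(\lambda-\Psi(\gamma-\e))|x|^{\e-\gamma-2s}+O(1).
$$
So for a large fixed $R$ we have $L[\psi_1(x/R)]\ge c|x|^{\e-\gamma-2s}$ in $\Omega$. Since $\rho^{-b}|x|^{\e-\gamma-2s}\ge(\rho+|x|)^{-N}\ge e_\rho$, we can take $\psi=C\rho^{-b}\psi_1(x/R)$.

Now fix $0<t<\min(2s,N-2s)$ and a nonnegative $\eta\in C_c^\infty(B_{1/2})$ equal to $1$ near $0$. Let $c_0|z|^{2s-N}$ be the fundamental solution of $\Ds$, and put
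$$
\Phi(z)=\eta(z)\big(c_0|z|^{2s-N}+|z|^{2s-N+t}\big).
$$
The function $\Ds|z|^{2s-N+t}$ is a positive multiple of $|z|^{t-N}$, which dominates $\Phi$ near $0$. Writing $\mathbf d_y$ for the Dirac mass at $y$, we obtain
$$
\Ds\Phi\ge\mathbf d_0+4^s\lambda\Phi-C(1+|z|)^{-N-2s}.
$$
On the support of $\Phi_y(x)=\rho^{2s-N}\Phi((x-y)/\rho)$ we have $V\le4^s\rho^{-2s}$. Hence $L\Phi_y\ge\mathbf d_y-Ce_\rho$. Applying \eqref{comp} to $\Phi_y+C\psi$ gives
\begin{equation}\label{rough}
G_\lambda(x,y)\le C|x-y|^{2s-N}+C|x|^{-\gamma}|y|^{-b}.
\end{equation}
By lower semicontinuity this holds everywhere. Together with symmetry, it proves the lemma for $x,y\in B_{r_0}$.

{\bf Second step: the boundary factors.} Let $|y|\ge r_0$. Insert \eqref{rough} and $G(z,y)\le C\delta(y)^s|z-y|^{s-N}$ in the identity $G_\lambda=G+\lambda G_\lambda VG$. Split the integral at $|z|=r_0/2$, and use $b+2s<N$ and
$$
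\int_{\R^N}|x-z|^{s-N}|z-y|^{s-N}dz=C|x-y|^{2s-N}.
$$
The result is
$$
G_\lambda(x,y)\le G(x,y)+C\delta(y)^s\big(|x-y|^{2s-N}+|x|^{-\gamma}\big).
$$
Since $\delta(x)^s\delta(y)^s|x-y|^{2s-N}\le CG(x,y)$, this proves the lemma when exactly one of the points lies in $B_{r_0}$. It also gives $G_\lambda(z,y)\le C\delta(y)^s(|z-y|^{s-N}+|z|^{-\gamma})$. If $|x|\ge r_0$ too, we insert this in $G_\lambda=G+\lambda GVG_\lambda$ and find in the same way
\[
G_\lambda(x,y)\le G(x,y)+C\delta(x)^s\delta(y)^s|x-y|^{2s-N}\le CG(x,y).\qedhere
\]
\end{proof}

\subsection{Weighted inequalities}
Let $I_\beta$ be the convolution with $|x|^{\beta-N}$, so that $I=I_\alpha$. Let $M_\beta\omega(x)=\sup_{r>0}r^{\beta-N}\omega(B_r(x))$. We use the following two results.

\begin{Theorem}\label{weights}
Let $0<\beta<N$ and $1<q<\infty$.
\begin{enumerate}
\item (Muckenhoupt--Wheeden \cite{MW}.) If $w$ is an $A_\infty$ weight, then
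$$\int_{\R^N}(I_\beta\omega)^qw\le C(N,\beta,q,w)\int_{\R^N}(M_\beta\omega)^qw$$
for all measures $\omega\ge0$.
\item (Sawyer--Wheeden \cite{SW}.) Let $w_1,w_2\ge0$ and $\tau>1$. Suppose that
$$
r^\beta\av{w_1^\tau}_B^{1/(q\tau)}\av{w_2^{(1-q')\tau}}_B^{1/(q'\tau)}\le C_0
$$
for every ball $B$, where $r$ is the radius of $B$. Then
$$\|I_\beta g\|_{L^q(w_1)}\le C(N,\beta,q,\tau)\,C_0\|g\|_{L^q(w_2)}.$$
\end{enumerate}
\end{Theorem}

We also use the discrete Hardy inequality. If $\varrho(r)/\varrho(t)\le(r/t)^\e$ for $r\le t$, with $\e>0$, then for all $j\ge0$
\begin{equation}\label{hardy}
\sum_r\varrho(r)\Big(\sum_{t\ge r}j(t)\Big)^p\le C_\e\sum_r\varrho(r)j(r)^p .
\end{equation}

\section{Non existence results}\label{s3}

By \eqref{comp}, every supersolution satisfies
\begin{equation}\label{H}
u\in\cP_\lambda\setminus\{0\},\qquad G_\lambda[|\nabla u|^p]\le u .
\end{equation}
The Hardy potential forces such a function to oscillate at every scale around the origin, and this leads to universal bounds. The assumption $\lambda>0$ is essential here: for $\lambda=0$, every positive multiple of $\one_\Omega$ would be a supersolution with datum $0$.

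\begin{Lemma}\label{apriori}
If $u$ satisfies \eqref{H}, then $\|u\|_1\le C$, and for $0<r\le r_0$
\begin{equation}\label{osc}
\av{|\nabla u|^p}_{B_r}\ge c\,r^{-p}\av u_{B_r}^p,\qquad\av u_{B_r}\le Cr^{-\theta}.
\end{equation}
If $p<2s$, then $\av u_B\le Cr^{-\theta}$ for every inner ball $B$ of radius $r$.
\end{Lemma}

\begin{proof}
From $u\ge G[|\nabla u|^p]$ and \eqref{K}, for every inner ball $B$ of radius $r$,
\begin{equation}\label{loc}
\av{|\nabla u|^p}_B\le Cr^{-2s}\inf_Bu .
\end{equation}
Let $r\le r_0$ and $|x|<\e r$. From $u\ge\lambda G[Vu]$ and Lemma \ref{basic}(2),
$$
u(x)\ge c\av u_{B_r}\int_{\e r<|z|<r}|z|^{-N}dz\ge c\log(1/\e)\av u_{B_r}.
$$
Fix $\e$ so that $u\ge2\av u_{B_r}$ in $B_{\e r}$. By Poincar\'e's inequality,
$$
\e^N\av u_{B_r}\le\av{|u-\av u_{B_r}|}_{B_r}\le Cr\av{|\nabla u|^p}_{B_r}^{1/p}.
$$
This is the first inequality in \eqref{osc}, and the second follows from it and \eqref{loc}. By \eqref{A}, $\|u\|_1\simeq\av u_{B_{r_0}}\le C$.

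Now let $p<2s$, so that $\theta>0$, and put $v=u^{1/p'}$. Then $|\nabla v|^p\le|\nabla u|^p/u$. By \eqref{loc}, the mean oscillation of $v$ on an inner ball of radius $t$ is at most $Ct^{1-2s/p}=Ct^{-\theta/p'}$.

Since $\Omega$ is a Lipschitz domain, $B$ can be joined to $B_{r_0}$ by a chain of inner balls with the following properties. Consecutive balls overlap in a fixed proportion of their volumes, all radii are at least $cr$, and each dyadic size occurs a bounded number of times. Summing along the chain gives $\av v_B\le Cr^{-\theta/p'}$. Hence $\av u_B\le C\inf_Bu\le Cr^{-\theta}$.
\end{proof}

\begin{Theorem}\label{nonex}
If $p\ge p_+$, there is no supersolution, even with datum $0$.
\end{Theorem}

\begin{proof}
Suppose $u$ is a supersolution. By Lemmas \ref{lower} and \ref{apriori},
$$c\|u\|_1r^{-\gamma}\le\av u_{B_r}\le Cr^{-\theta}\qquad(r\le r_0).$$
This is impossible if $p>p_+$, since then $\theta<\gamma$.

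Let $p=p_+$. In the rest of the proof the constants may depend on $u$. We have $\av u_{B_r}\simeq r^{-\gamma}$, and \eqref{osc} gives $\int_{B_r}|\nabla u|^p\ge cr^{N-(\gamma+1)p}=cr^{\bar\gamma}$. Consequently, for $B=B_{r_0}$ and $\bar\gamma/2<\beta<\bar\gamma$,
$$
\int_B\frac{Vu}{|x|^\beta}\le\frac C{\bar\gamma-\beta},\qquad
\int_B\frac{|\nabla u|^p}{|x|^\beta}\ge\beta\int_0^{r_0}r^{-\beta}\Big(\int_{B_r}|\nabla u|^p\Big)\frac{dr}r\ge\frac c{\bar\gamma-\beta}.
$$
Let $\nu=\Ds u$. Then $\nu(B)<\infty$, and $u\ge G^{r_0}\nu$ in $B$. By \eqref{power},
$$
\Psi(\beta)\int_B\frac{Vu}{|x|^\beta}\ge\int_B(|x|^{-\beta}-r_0^{-\beta})\,d\nu\ge\lambda\int_B\frac{Vu}{|x|^\beta}+\int_B\frac{|\nabla u|^p}{|x|^\beta}-C .
$$
Thus $c\le C|\Psi(\beta)-\lambda|+C(\bar\gamma-\beta)$. This fails as $\beta\uparrow\bar\gamma$.
\end{proof}

The result is local. By \eqref{restr} applied to a small ball, it excludes every $u\ge0$ on $\R^N$ that is positive near the origin and satisfies $Lu\ge|\nabla u|^p$ there in the sense of distributions.

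We come to the main estimate of the paper.

\begin{Proposition}\label{key}
Let $1<p<2s$, and let $u$ satisfy \eqref{H}.
\begin{enumerate}
\item For every $v\in\cP_0\setminus\{0\}$, the function $P_v=|\nabla\log v|^p+\delta^{-p}$ satisfies
$$G_\lambda[P_vu^p]\le Cu.$$
\item If $\kappa\in\{0,\lambda\}$, $v\in\cP_\kappa$ and $v\le\eta u$ for some $\eta>0$, then
$$
G_\kappa\big[|\nabla v|^p+(v/\delta)^p\big]\le C\eta^{p-1}v .
$$
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $u=K\omega$. Put $\tilde u(x)=\delta(x)^sA(x,\delta(x))$ and $m=(\tilde u/\delta)^p$. By \eqref{A}, $\tilde u\le Cu$.

{\bf First step: $G[P_vu^p]\le CG[|\nabla u|^p+m]$.} Cover $\Omega$, with bounded overlap, by balls $Q$ of center $x_Q$ and radius $r_Q=\delta(x_Q)/8$. Fix $x\in\Omega$ and let $w=|x-\cdot|^{2s-N}$. Choose $\tau>1$ with $p\tau<2s$ and $(N-2s+p)\tau<N$.

A ball of radius $r\le r_Q$ that meets $Q$ is inner, and $p\tau<N$. So Lemma \ref{basic}(2) gives $\int_B(P_v\one_Q)^\tau\le Cr^{N-p\tau}$ for every ball $B\subset\R^N$ of radius $r$. It follows that
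\begin{equation}\label{bump}
\av{(P_v\one_Qw)^\tau}_B^{1/\tau}\le Cr^{-p}\inf_Bw .
\end{equation}
Indeed, this is immediate if $\operatorname{dist}(x,B)\ge r$. Otherwise we split $B_{3r}(x)$ into dyadic annuli about $x$, and the resulting series converges by the choice of $\tau$.

By \eqref{bump}, Theorem \ref{weights}(2) applies with $\beta=1$, $q=p$, $w_1=P_v\one_Qw$ and $w_2=w$. Since $|u-\av u_Q|\le CI_1(|\nabla u|\one_Q)$ on $Q$, we obtain
$$
\int_QP_vu^pw\le C\int_Q|\nabla u|^pw+C\av u_Q^p\,r_Q^{-p}\int_Qw\le C\int_Q(|\nabla u|^p+m)w .
$$
Here we also used \eqref{bump} with $B=Q$, and \eqref{A}. By \eqref{cB} and symmetry, $G(x,\cdot)$ is comparable on $Q$ to a constant multiple of $w$. Summing over $Q$ proves the claim.

{\bf Second step: $Gm\le Cu$.} Let $a=s-(1-s)p=(s+\theta)(p-1)>0$. We claim that for $\delta(x)\le R\le2D$,
\begin{equation}\label{poinc}
\int_{\Omega\cap B_R(x)}\delta^{s-p}u^p\le C\int_{\Omega\cap B_{CR}(x)}\delta^s|\nabla u|^p+CR^{N+a}A(x,R)^p .
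\end{equation}
Since $s-p>-1$, Hardy's inequality $\int_0^T|\varphi|^pt^{s-p}dt\le C\int_0^T|\varphi'|^pt^sdt$ holds when $\varphi(T)=0$, with no condition at $t=0$. Apply it on the vertical segments of boundedly many boundary charts of size comparable to $R$, cutting $u$ off at the inner end of each segment. This bounds the left side of \eqref{poinc} by the gradient term plus $CR^{s-p}\int_Su^p$, where
$$S=\{y\in\Omega\cap B_{CR}(x):\delta(y)\ge cR\}.$$
Cover $S$ by boundedly many inner balls of radius comparable to $R$. Poincar\'e's inequality on these balls and \eqref{A} give \eqref{poinc}.

Let $R$ run over the numbers $2^i\delta(x)\le2D$, $i\ge0$. We use \eqref{K}, the fact that $m\simeq m(x)$ on $B_{\delta(x)/2}(x)$, and \eqref{poinc}:
$$
Gm(x)\le C\delta(x)^s\sum_RR^{-N}\!\int_{\Omega\cap B_R(x)}\!\delta^sm\le CG[|\nabla u|^p](x)+C\delta(x)^s\sum_RR^aA(x,R)^p .
$$
Put $j(R)=R^{-N}\omega(B_R(x))$. Then $A(x,R)\simeq\sum_{t\ge R}j(t)$. By \eqref{A} and Lemma \ref{apriori}, $j(R)\le CR^{-s-\theta}$, that is, $R^aj(R)^{p-1}\le C$. So \eqref{hardy} gives
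$$
\sum_RR^aA(x,R)^p\le C\sum_Rj(R)\le CA(x,\delta(x)).
$$
Therefore $Gm\le CG[|\nabla u|^p]+C\tilde u\le Cu$.

{\bf Third step: proof of (1).} Integrating $Gm\le Cu$ gives $\int\delta^sm\le C\|u\|_1$. On $B_{r_0}$ we have $m\le C\|u\|_1^p\le C\|u\|_1$. Since $k(x,y)\le|x|^{-\gamma}|y|^{-b}$, Lemmas \ref{upper} and \ref{lower} yield
$$
G_\lambda m\le CGm+C\|u\|_1\delta^s|x|^{-\gamma}\le Cu .
$$
Apply $\sum_i(\lambda GV)^i$ to the inequality of the first step and use \eqref{H}. This proves (1).

{\bf Fourth step: proof of (2).} We may assume $\eta=1$ and $v\ne0$. By (1), for a small $c_1>0$,
$$2u\ge v+c_1G_\kappa[P_v(2u)^p].$$
Put $g=c_1P_vv^p$, $Z=2u/v$ and $\varphi=G_\kappa g/v$. Then $Z\ge1+G_\kappa[gZ^p]/v$.

For $t>0$, Lemma \ref{basic}(4) gives $G_\kappa[g\one_{\{\varphi\le t\}}]\le tv$. Hence $G_\kappa[g\one_{\{\varphi>t\}}]\ge(\varphi-t)^+v$. So for every nondecreasing $C^1$ function $\Phi\ge0$,
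$$
G_\kappa[g\,\Phi(\varphi)]=\Phi(0)G_\kappa g+\int_0^\infty\Phi'(t)\,G_\kappa[g\one_{\{\varphi>t\}}]\,dt\ge v\int_0^\varphi\Phi(t)\,dt .
$$
By induction $Z\ge\Phi_i(\varphi)$, where $\Phi_0=1$ and $\Phi_{i+1}(t)=1+\int_0^t\Phi_i^p$. These are the Picard iterates of $\Phi'=\Phi^p$, $\Phi(0)=1$, and they tend to infinity for $t\ge\frac1{p-1}$. Since $Z$ is finite almost everywhere, $\varphi\le\frac1{p-1}$. This is (2).
\end{proof}

\begin{Theorem}\label{nec}
Let $1<p<p_+$. If there is a supersolution with datum $f$, then $\|f\|_*\le C$.
\end{Theorem}

\begin{proof}
Let $u$ be the supersolution.

{\bf First step: the condition at the origin.} Put $m(r)=\int_{B_r}|y|^{-\gamma}d(Lu)$. Since $Lu\ge f$, it suffices to show $\ell(r)m(r)\le C$ for $r\le r_0$. By Lemmas \ref{lower} and \ref{apriori}, $m(r_0)\le C$. This settles the case $p\ne p_-$.

If $p=p_-$, the same lemmas give
$$(Lu)(B_t)\ge ct^{N-p}\av u_{B_t}^p\ge ct^{N-(\bar\gamma+1)p}m(t)^p=ct^\gamma m(t)^p.$$
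Hence, for $t\le r_0$,
$$
m(t)\ge\gamma\int_0^t\rho^{-\gamma}(Lu)(B_\rho)\frac{d\rho}\rho\ge c_2\int_0^tm(\rho)^p\frac{d\rho}\rho .
$$
For $r\le t\le r_0$, the function $Y(t)=m(r)+c_2\int_r^tm^p\frac{d\rho}\rho$ is at most $2m(t)$. So $tY'\ge cY^p$. Integration gives $m(r)^{1-p}\ge c\log(r_0/r)$, as required.

{\bf Second step: the capacity condition.} Fix a Borel set $E\subset\Omega$. Put $\omega=\delta^sf|_E$ and $v=K\omega$. Then $v\le u$, so $\omega(E)\simeq\|v\|_1\le C$. Let
$$
F=\delta^s(|\nabla v|+v/\delta)\one_\Omega,\qquad\sigma=\delta^{-s(p-1)}\one_\Omega .
$$
Integrating Proposition \ref{key}(2) with $\kappa=0$ gives
\begin{equation}\label{F}
\int F^p\sigma=\int_\Omega\delta^s(|\nabla v|+v/\delta)^p\le C\omega(E).
\end{equation}
We claim that for $z\in\Omega$ and $0<r\le D$,
\begin{equation}\label{max}
r^{\alpha-N}\omega(B_r(z))\le C\mathcal M,\qquad\text{where }\mathcal M=\sup_{t\ge r}\av F_{B_t(z)}.
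\end{equation}
Let $d=\delta(z)$. If $r\ge d/4$, then $B_r(z)\cap\Omega$ contains a ball of radius $cr$ on which $\delta\simeq r$. On that ball \eqref{A} gives $F\ge cr^{s-1}v\ge cr^{\alpha-N}\omega(B_r(z))$, and \eqref{max} follows.

If $r<d/4$, let $v_0=\av v_{B_r(z)}$. Then $v_0\le Cd^{1-s}\mathcal M$. By Poincar\'e's inequality and telescoping,
$$
\av{|v-v_0|}_{B_t(z)}\le Ctd^{-s}\mathcal M\qquad(r\le t\le d/2).
$$
Let $\chi\in C_c^\infty(B_{2r}(z))$ be a standard cutoff equal to $1$ on $B_r(z)$. The function $\Ds\chi$ has integral zero, is nonpositive outside $B_{2r}(z)$, and has modulus at most $Cr^N(r+|\cdot-z|)^{-N-2s}$. Using $v\ge0$ outside $B_{d/2}(z)$, and $2s>1$, we find
\begin{align*}
\omega(B_r(z))&\le Cd^s\int_{\R^N}(v-v_0)\Ds\chi\\
&\le Cr^N\mathcal M\Big(\sum_{r\le t\le d/2}t^{1-2s}+d^{1-2s}\Big)\le Cr^{N-\alpha}\mathcal M .
\end{align*}
This proves \eqref{max}.

Let $M$ be the uncentered Hardy--Littlewood maximal operator. A ball $B_r(x)$ that meets $\Omega$ lies in $B_{2r}(z)$ for some $z\in\Omega$. So \eqref{max} gives
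$$
M_\alpha\omega(x)\le C\,MF(x)+C\omega(E)(1+|x|)^{\alpha-N}\qquad\text{for all }x\in\R^N .
$$
The weight $w=\delta^{-s(p-1)}(1+\delta)^{-1}$ belongs to $A_1(\R^N)$, because $s(p-1)<1$ and $N\ge2$. It is comparable to $\sigma$ in $\Omega$, and $(1+|x|)^{(\alpha-N)p}w$ is integrable. By Theorem \ref{weights}(1), the boundedness of $M$ on $L^p(w)$, and \eqref{F},
$$
\int(I\omega)^p\sigma\le C\omega(E)+C\omega(E)^p\le C\omega(E).
$$
Finally, let $g$ be admissible for $\Capa(E)$. By H\"older's inequality,
$$
\omega(E)\le\int g\,I\omega\le C\Big(\int g^{p'}\delta^s\Big)^{1/p'}\omega(E)^{1/p}.
$$
Thus $\omega(E)\le C\Capa(E)$.
\end{proof}

\section{Existence results}\label{s4}

In this section $1<p<p_+$, and $\sigma=\delta^{-s(p-1)}\one_\Omega$ as above.

\subsection{Construction of a supersolution}

\begin{Proposition}\label{suff}
If $\|f\|_*\le1$, there is a supersolution with datum $cf$.
\end{Proposition}

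\begin{proof}
Let $\omega=\delta^sf$. Then $\omega(\Omega)\le\Capa(\Omega)\le C$.

{\bf First step: consequences of the capacity condition.} Let $g\ge0$ vanish outside $\Omega$, with $\int g^{p'}\delta^s=1$. Then $\omega(\{Ig>t\})\le t^{-p'}$, so $\int_EIg\,d\omega\le C\omega(E)^{1/p}$. By duality,
\begin{equation}\label{test}
\int(I[\omega|_E])^p\sigma\le C\omega(E)\qquad\text{for all Borel sets }E .
\end{equation}
Fix $x\in\Omega$. For $r\le2D$ put
$$
j(r)=r^{\alpha-N}\omega(B_r(x)),\qquad\varrho(r)=r^\alpha(\delta(x)+r)^{-s(p-1)}\simeq r^{\alpha-N}\int_{B_r(x)}\sigma .
$$
Taking $E=B_r(x)$ in \eqref{test} gives $\varrho(r)j(r)^{p-1}\le C$. For $x=0$ this reads
\begin{equation}\label{growth}
\omega(B_r)\le Cr^{N-2s-\theta}.
\end{equation}
Split $\omega$ into its parts inside and outside $B_{2r}(x)$. By \eqref{test},
$$
r^{\alpha-N}\int_{B_r(x)}(I\omega)^p\sigma\le Cr^{\alpha-N}\omega(B_{2r}(x))+C\varrho(r)\Big(\sum_{t\ge r}j(t)\Big)^p .
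$$
Sum over $r=2^{1-i}D$, $i\ge0$, and note that $I\omega(x)\simeq\sum_rj(r)$. Inequality \eqref{hardy} applies because $\alpha>p-1>s(p-1)$. Since also $\sum_r\varrho(r)\le C$, we obtain
\begin{equation}\label{iter}
I[(I\omega)^p\sigma]\le CI\omega,\qquad I\sigma\le C\qquad\text{in }\Omega .
\end{equation}

{\bf Second step: a radial profile.} Define
$$
U(r)=r^{-\theta}/\ell(r)\quad\text{if }p_-\le p<p_+,\qquad U(r)=r^{-b}\quad\text{if }p<p_- .
$$
Write $U=U(|x|)$ and $U_1=U/|x|$, both restricted to $\Omega$. The exponent of $U$ lies in $(\gamma,N-2s)$ and is at most $\theta$. In the second case, the last fact follows from $(b+1)p<N-\gamma\le b+2s$. Therefore
\begin{equation}\label{U}
U_1^p\le CVU,\qquad I[VU]\le CU_1\qquad\text{in }\Omega .
\end{equation}
Consider the following condition on a measure $\zeta\ge0$ in $\Omega$:
\begin{equation}\label{O}
\int_{B_r}|y|^{-\gamma}d\zeta\le Cr^bU(r)\qquad(0<r\le2D).
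\end{equation}
It implies
\begin{equation}\label{kU}
k\zeta(x)\le C|x|^{-\gamma}\sum_{|x|\le r\le2D}r^\gamma U(r)\le CU(x).
\end{equation}
The measure $\omega$ satisfies \eqref{O}. For $p>p_-$ this follows from \eqref{growth}, and for $p\le p_-$ from \eqref{norm}. The measure $U_1^p\,dx$ satisfies \eqref{O} too, because $\int_{B_r}|y|^{-\gamma}U_1^p$ is at most a constant times
$$
r^{\bar\gamma-\theta}\ \text{ if }p>p_-,\qquad\int_0^r\ell(t)^{-p}\frac{dt}t\simeq\frac1{\ell(r)}\ \text{ if }p=p_-,\qquad1\ \text{ if }p<p_- .
$$

Let $S(x)=\{y:|x|/2\le|y|\le2|x|\}$. For $y\notin S(x)$ we have $|x-y|\ge\frac12\max(|x|,|y|)$, and so
\begin{equation}\label{off}
|x-y|^{2s-N}\le Ck(x,y),\qquad|x-y|^{\alpha-N}\le Ck(x,y)/|x| .
\end{equation}
Thus $I\omega(x)\le I[\omega|_{S(x)}](x)+CU_1(x)$. By \eqref{test}, for $t\le r_0$,
$$
\int_{B_t\setminus B_{t/2}}(I\omega)^p\sigma\le C\omega(\{t/4\le|y|\le2t\})+C\int_{B_t\setminus B_{t/2}}U_1^p .
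$$
Also $\int(I\omega)^p\sigma\le C$. Summing over dyadic $t$, we see that $(I\omega)^p\sigma\,dx$ satisfies \eqref{O}.

{\bf Third step: the supersolution.} Put
$$
v=I\omega+U_1,\qquad\zeta=\omega+v^p\sigma\,dx,\qquad u=G_\lambda[\delta^{-s}\zeta].
$$
Note that $U_1^p\sigma\le C(U_1^p+\sigma)$. Hence $\zeta$ satisfies \eqref{O}, and \eqref{iter} and \eqref{U} give $I\zeta\le Cv$ in $\Omega$. By Lemma \ref{upper} and \eqref{kU}, $u\le CK\zeta+CU$, so $u\in\cP_\lambda$. Using \eqref{K2} and \eqref{off}, we find
$$
\delta^sVu\le CVU+C\int\phi_y\,d\zeta(y),\qquad\phi_y(x)=|y|^{-2s}|x-y|^{2s-N}\one_{\{|x-y|\le3|y|\}} .
$$
The function $\phi_y$ is radially decreasing about $y$, and $\int\phi_y\le C$. Since $|z-\cdot|^{\alpha-N}$ is an $A_1$ weight, it follows that $I\phi_y(z)\le C|z-y|^{\alpha-N}$. Therefore
$$I[\delta^sVu]\le CU_1+CI\zeta\le Cv.$$
Now $u=K[\zeta+\lambda\delta^sVu]$, so \eqref{K2} gives $\delta^s|\nabla u|\le Cv$. Equivalently, $|\nabla u|^p\le C_1\delta^{-s}v^p\sigma$. Hence
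$$
Lu=f+\delta^{-s}v^p\sigma\ge f+C_1^{-1}|\nabla u|^p .
$$
With $c=C_1^{-1/(p-1)}$, the function $cu$ is a supersolution with datum $cf$.
\end{proof}

\subsection{From supersolutions to solutions}
The next result needs neither smallness nor regularity of the datum.

\begin{Theorem}\label{perron}
If there is a supersolution with datum $\mu f$, then there is a least one, and it is a solution of \eqref{P}.
\end{Theorem}

\begin{proof}
By Lemma \ref{basic}(1) and Fatou's lemma, some supersolution $u$ has minimal $L^1$ norm. By Lemma \ref{basic}(3), the minimum of two supersolutions is a supersolution. So $u$ is the least one. Put
$$
g=\lambda Vu+|\nabla u|^p+\mu f,\qquad h_0=u-Gg\in\cP_0 .
$$
We must show that $h_0=0$. Fix $0<\e<1$ and let $h=\e h_0$. Let
$$
H(x,\xi)=C_p\big(|\nabla u(x)|^{p-1}|\xi|+|\xi|^p\big),
$$
with $C_p$ chosen so that $|\nabla u-\xi|^p\le|\nabla u|^p+H(x,\xi)$.

The operator $G:L^1(\Omega)\to W^{1,1}_0(\Omega)$ is compact \cite{CV}. By Schauder's theorem there is $w_n\in W^{1,1}_0(\Omega)$ with
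$$
w_n=Gm_n,\qquad m_n=\min\big\{H(x,\nabla h-\nabla w_n),\ n,\ n(h-w_n)^+\big\}.
$$
By Lemma \ref{basic}(4), $w_n\le h$. Along a subsequence, $w_n\to w\in\cP_0$ in $L^1$, and $w_n\to w$, $\nabla w_n\to\nabla w$ almost everywhere. Let $z=h-w\ge0$.

On $\{z>0\}$ we have $m_n\to H(x,\nabla z)$. On $\{z=0\}$ we have $H(x,\nabla z)=0$. Fatou's lemma therefore gives $\Ds w\ge H(x,\nabla z)$. So $u-z=Gg+(1-\e)h_0+w$ belongs to $\cP_0$ and satisfies
$$
\Ds(u-z)\ge g+H(x,\nabla z)\ge\lambda V(u-z)+|\nabla(u-z)|^p+\mu f .
$$
Since $u$ is the least supersolution, $z=0$.

If $v\in\cP_0\setminus\{0\}$ and $v\le\e u$, then $|\nabla v|^p\le\e^pP_vu^p$. Integrating Proposition \ref{key}(1) gives $\int\delta^s|\nabla v|^p\le C\e^p$. We apply this to $h$ and to $w_n$, and obtain
$$
\int\delta^s|\nabla h-\nabla w_n|^p\le C\e^p .
$$
Moreover $|\nabla h-\nabla w_n|\to0$ almost everywhere, hence weakly in $L^p(\delta^sdx)$. Since $|\nabla u|^{p-1}\in L^{p'}(\delta^sdx)$, we conclude that
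$$
\e\|h_0\|_1=\lim_n\|Gm_n\|_1\le C\limsup_n\int\delta^sH(x,\nabla h-\nabla w_n)\le C\e^p .
$$
Letting $\e\to0$ gives $h_0=0$.
\end{proof}

\subsection{Proofs of the main results}
We need one more lemma, which allows us to absorb small errors.

\begin{Lemma}\label{small}
There is $\eta_0>0$ with the following property. Let $u$ satisfy \eqref{H}, and let $e\ge0$ be a measure with $G_\lambda e\le\eta_0u$. Then there is $w\in\cP_\lambda$ with $Lw\ge|\nabla w|^p+e$ and $w\le2G_\lambda e$.
\end{Lemma}

\begin{proof}
Let $w_0=0$ and $w_{i+1}=G_\lambda[e+|\nabla w_i|^p]$. If $w_i\le2G_\lambda e$, then Proposition \ref{key}(2) gives
$$G_\lambda[|\nabla w_i|^p]\le C(2\eta_0)^{p-1}w_i\le G_\lambda e$$
for $\eta_0$ small. So $w_i\le2G_\lambda e$ for all $i$. By convexity, the means $W_n=\frac1n\sum_{i<n}w_i$ satisfy $L(W_n+w_n/n)\ge e+|\nabla W_n|^p$. Pass to the limit along a subsequence, using Lemma \ref{basic}(1) and Fatou's lemma.
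\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorem \ref{nonex}.

(2) Let $\mu^*$ be the supremum of those $\mu>0$ for which there is a supersolution with datum $\mu f$, with $\mu^*=0$ if there are none. Theorem \ref{nec} and Proposition \ref{suff} give the two bounds for $\mu^*$. All supersolutions are uniformly bounded in $L^1$, by Lemma \ref{apriori}. So if $\mu^*>0$, Lemma \ref{basic}(1) and Fatou's lemma give a supersolution with datum $\mu^*f$. It is also a supersolution for every smaller $\mu$. Theorem \ref{perron} now gives the minimal solution $u_\mu$ for $0<\mu\le\mu^*$.

(3) The lower bound follows from \eqref{comp}. For the upper bound let
$$
t=\mu/\mu^*,\qquad\e=(1-t)/2,\qquad u=u_{\mu^*},\qquad h=\mu^*G_\lambda f .
$$
For an integer $n$ to be chosen, put
$$
v_i=\min(u,2^ih),\qquad v=\frac1n\sum_{i=1}^nv_i,\qquad a=\frac1n\sum_{i=1}^n\one_{\{u\le2^ih\}}\in[0,1].
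$$
By Lemma \ref{basic}(3), $v_i\in\cP_\lambda$ and $Lv\ge\mu^*f+a|\nabla u|^p$. Moreover
$$
\nabla v=a\nabla u+\xi,\qquad\xi=\frac1n\sum_{i=1}^n2^i\one_{\{u>2^ih\}}\nabla h .
$$
The modulus of the last sum is at most twice that of its largest term. Hence $|\xi|^p\le(2/n)^p\sum_i|\nabla v_i|^p$. Put $e=\e^{-p}|\xi|^p$. Since $v_i\le u$, Proposition \ref{key}(2) gives
$$
G_\lambda e\le C\e^{-p}n^{1-p}v .
$$
Fix $n$ so that $C\e^{-p}n^{1-p}\le\min(\eta_0,\frac12)$. Lemma \ref{small} provides $w\in\cP_\lambda$ with $w\le v$ and $Lw\ge|\nabla w|^p+e$.

Let $W=tv+\e w$. Since $t+2\e=1$, the gradient
$$\nabla W=t(a\nabla u)+\e(t\xi/\e)+\e\nabla w$$
is a convex combination of three vectors. Therefore
$$
|\nabla W|^p\le ta|\nabla u|^p+\e e+\e|\nabla w|^p\le LW-\mu f .
$$
So $W$ is a supersolution with datum $\mu f$, and $u_\mu\le W\le v\le2^nh$. This is the upper bound, with $C'=2^n/t$.

Finally, suppose $f(\Omega)<\infty$. Then $h=G[\mu^*f+\lambda Vh]$ is the potential of a finite measure. Since $G[\delta^{-2s}]\simeq1$, we get $\int u_\mu\delta^{-2s}\le2^n\int h\delta^{-2s}<\infty$. By Proposition \ref{key}(2),
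$$G\big[|\nabla u_\mu|^p+(u_\mu/\delta)^p\big]\le Cu_\mu.$$
Integrating against $\delta^{-2s}$ shows that $\nabla u_\mu$ and $u_\mu/\delta$ belong to $L^p(\Omega)$. Thus $u_\mu\in W^{1,p}_0(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Here $(N-\alpha)p<N$. The weight $\sigma$ is comparable in $\Omega$ to an $A_1$ weight, so $\int|x-y|^{(\alpha-N)p}\sigma(y)\,dy\le C\sigma(x)$ for $x\in\Omega$. H\"older's inequality gives $\delta(x)^s(Ig(x))^{p'}\le C\int g^{p'}\delta^s$. Hence $\delta^s\le C\Capa(E)$ on $E$, and the first term of \eqref{norm} is at most $Cf(\Omega)$. As $p<p_-$, we have $\ell\equiv1$, and the claim follows.

(2), (3) The second term of \eqref{norm} is finite exactly when $\beta<N-\gamma$ in (2), and exactly when $\beta\ge p'$ in (3). In (2), the condition $\beta\le\alpha p'$ is necessary by \eqref{growth}.

It remains to check the capacity condition. Under the stated conditions, in both cases $f\le C|x|^{-\beta_1}$ with $0\le\beta_1\le\alpha p'$ and $\beta_1<N$. Apply Theorem \ref{weights}(2) to $I$, with $q=p'$, $w_1=\delta^sf\one_\Omega$ and $w_2=\delta^s(1+|x|)^{n}$, for $n$ large and $\tau$ close to $1$. Its hypothesis holds because the product to be bounded is at most $Cr^{\alpha-\beta_1/p'}$ for $r\le1$, and at most $Cr^{\alpha-N/\tau}$ for $r\ge1$. So $\int(Ig)^{p'}\delta^sf\le C\int g^{p'}\delta^s$ for all $g\ge0$ vanishing outside $\Omega$. The first term of \eqref{norm} is therefore finite.
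\end{proof}

\begin{remark}
The threshold can also be read off from the linear problem, in the spirit of \cite{BC,KV}. If $h=G_\lambda f\in L^1(\Omega)$, then
$$
\frac1{\mu^*}\simeq\Theta,\qquad\text{where }\Theta=\Big\|\frac{G_\lambda[|\nabla h|^p]}h\Big\|_\infty^{1/(p-1)}.
$$
Indeed, if $\mu^*>0$, then $h\le u_{\mu^*}/\mu^*$, and Proposition \ref{key}(2) gives $\Theta\le C/\mu^*$. Conversely, if $\Theta<\infty$, then $h/\Theta$ satisfies \eqref{H}, and Lemma \ref{small} gives $\mu^*\ge\eta_0/\Theta$.
\end{remark}

\end{document}
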